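\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\vep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}

\begin{document}
\title{The tower of 1-solitons in the $SO(3)$ gauged Skyrme model with mass term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three branches of unit charge solitons are known numerically in the $SO(3)$ gauged Skyrme model with pion mass. On each, the gauge function has at most one node. We prove that the model has an unbounded tower of solitons. For any positive pion mass and large Skyrme coupling $\ka$, there is a nodeless soliton, and there are at least two solitons with exactly $n$ nodes for every $n$ from $1$ to $(2\sqrt3/\pi-o(1))\sqrt\ka$. The constant $2\sqrt3/\pi$ is optimal among solitons with monotone chiral function. The energies are bounded independently of $\ka$ and $n$, and become degenerate in pairs as $\ka\to\infty$.
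\end{abstract}

\section{Introduction}

The vector gauged Skyrme model couples an $SU(2)$ valued field $U$ to a Yang--Mills connection through $D_iU=\partial_iU+[A_i,U]$. For the spherically symmetric fields
\[
U=\cos f(r)+i\,\hat x_j\sigma_j\sin f(r),\qquad
A_i=-\frac i2\,\frac{a(r)-1}{r}\,\vep_{ijk}\sigma_j\hat x_k ,
\]
its static energy is $E=\int_0^\infty(\cE_4+\cE_2+\cE_0)\,dr$, where
\begin{align*}
\cE_4&=4a'^2+\frac{2(1-a^2)^2}{r^2}+4\ka a^2\sin^2\!f\Big(f'^2+\frac{a^2\sin^2\!f}{2r^2}\Big),\\
\cE_2&=\tfrac12r^2f'^2+a^2\sin^2\!f,\qquad \cE_0=\la r^2(1-\cos f).
\end{align*}
We call a solution of the field equations \emph{regular} if $(1-a)/r^2$, $a'/r$, $(\pi-f)/r$ and $f'$ are bounded near $r=0$. A \emph{soliton} will mean a regular solution of finite energy in which $f$ decreases monotonically from $\pi$ to $0$. It has unit baryon number. Its \emph{nodes} are the zeros of $a$.

The case $\la=0$ was solved numerically in Refs.~\cite{AT,BT,BKT}. For $\la>0$, Brihaye, Burzlaff, Paturyan and Tchrakian \cite{BBPT} argued by dominant balance that $a(\infty)=\pm1$. They found numerically one branch without nodes and two branches with one node. Brihaye, Hill and Zachos \cite{BHZ} later observed, also numerically, that the soliton mass stays bounded as $\ka\to\infty$, because $a$ and $\sin f$ cease to overlap. The nearest rigorous work we know is that of Gao and Yang \cite{GY}, who obtained nodeless dyons of fractional baryon number at $\la=0$ by minimisation. We know of no existence proof for the branches of Ref.~\cite{BBPT}, and of no report of solitons with more than one node.

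Here we fix an arbitrary $\la>0$ and prove that the largest number of nodes of a soliton obeys
\begin{equation}\label{law}
N_{\max}(\ka)=\Big(\frac{2\sqrt3}{\pi}+o(1)\Big)\sqrt\ka\qquad(\ka\to\infty).
\end{equation}
Up to the same accuracy, each positive node number below this is attained at least twice.

The mechanism is as follows. At large $\ka$ the shell in which $f$ falls from $\pi$ to $0$ is a wall for the gauge function, and can attenuate it by a factor $\exp(-\sqrt\ka\int_0^\pi\sin f\,df)=e^{-2\sqrt\ka}$. Outside the wall the mass term switches the chiral field off. A small $a$ then behaves like $\sqrt r\,\sin(\frac{\sqrt3}2\log r+{\rm const})$, and needs a range $4\sqrt\ka$ of $\log r$ to recover. Counting the oscillations in this range suggests \eqref{law}.

The wall is the picture put forward in Ref.~\cite{BHZ}. The idea of producing nodal solutions by shooting close to $a=0$ comes from the existence proofs for the Einstein--Yang--Mills and Yang--Mills--dilaton solitons \cite{SW,BFM,HMT}. The present problem has two shooting parameters, and $a=0$ can be approached only to within a tunnelling amplitude, which has to be estimated from both sides.

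Section~\ref{asy} contains the asymptotic analysis. The precise results are stated and proved in Section~\ref{res}, and discussed in Section~\ref{sum}.

\section{Asymptotic analysis: large coupling and large distance}\label{asy}

Throughout, $s=\sin f$, $t=\log r$, and a dot means $d/dt$. Positive constants $c,C$ do not depend on $\ka$ or on the solution. With
\[
M=r^2+8\ka a^2s^2,\qquad p=-Mf',\qquad V=\tfrac14r^2s^2+\ka s^2\dot f^2+\ka a^2s^4,
\]
the field equations read
\begin{align}
r^2a''=\ddot a-\dot a&=(a^2-1+V)\,a,\label{eqa}\\
-p'&=\la r^2s+s\cos f\,\big(2a^2+8\ka a^2f'^2+8\ka a^4s^2/r^2\big).\label{eqf}
\end{align}
Define
\[
D=\dot a^2+a^2V,\quad K=4\dot a^2+\tfrac12M\dot f^2,\quad
H=K-2(1-a^2)^2-r^2a^2s^2-2\ka a^4s^4 .
\]
Differentiation gives
\begin{align}
r^2(a^2)''&=2D-2a^2(1-a^2),\label{sq}\\
\dot H&=8\dot a^2+8\ka a^2s^2\dot f^2-2r^2a^2s^2+\la r^4s\dot f.\label{H}
\end{align}
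For a regular solution $H=O(r^4)$ at the origin, and the zeros of $a$ are simple. Once $|a|$ exceeds $1$ it is convex and increasing. Hence $|a|\le1$ before any zero, and $|a|\le1$ everywhere for a soliton or for a global solution with bounded $a$.

We shall also use an elementary growth estimate. If $|a^2-1+V|\le\omega^2$ for a positive $C^1$ function $\omega$, then \eqref{eqa} implies
\begin{equation}\label{grow}
\Big|\frac{d}{dt}\log\big(\omega|a|+|\dot a|\big)\Big|\le\omega+1+\frac{|\dot\omega|}{\omega}.
\end{equation}

\subsection{Bounds independent of the coupling}

An \emph{arc} is a regular solution on $(0,z)$ with $|a|\le1$, $f\ge0$ and $f'\le0$, where either $z=\infty$ or $a(z)=0$. Every soliton is an arc. If $z<\infty$, we extend $a$ by zero and $f,H$ by constants beyond $z$. Equation \eqref{sq} then holds in the sense of distributions on $(0,\infty)$.

On an arc $|a|''\ge-|a|/r^2$, so
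\begin{equation}\label{conv}
|a|-\log r\ \hbox{ is a convex function of } r.
\end{equation}
In particular $|\dot a|\le C$. Also, if $a\to0$ on an open interval along a sequence of arcs, then $a'\to0$ locally uniformly there.

Suppose next that $a'(r_*)=0$, $a(z')=0$, and $|a|\le|a(r_*)|$ between $r_*$ and $z'$. Then \eqref{eqa} and Taylor's formula give
\begin{equation}\label{crit}
V(r_*)\le1,\qquad |z'-r_*|\ge\sqrt2\,\min(z',r_*).
\end{equation}
Thus the ratio of consecutive zeros exceeds $2$.

\begin{lemma}\label{L1}
On every arc,
\[
\int_t^{t+1}\!D\,dt\le C,\qquad -r^2-2\la r^4\le H\le C(1+r^2),\qquad |\dot f|\le C(1+1/r).
\]
Every soliton satisfies $f\le C/r$ for $r\ge1$, and $a\ge\frac12$ for $r\le r_0$. The constants $C$ and $r_0>0$ depend only on $\la$.
\end{lemma}

\begin{proof}
The first bound follows by integrating \eqref{sq} against a translate of a fixed bump function of $t$. The lower bound on $H$ follows by integrating \eqref{H} from the origin.

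Since $\int|\dot f|\,dt\le\pi$, every unit $t$-interval of the arc contains a point at which $D+|\dot f|\le C$. At such a point $-C\le H\le C(1+r^2)$. As $\dot H\le8D$, the upper bound holds everywhere. The bound on $\dot f$ now follows from $\frac12M\dot f^2\le H+2+r^2+2\ka a^4s^4$.

For a soliton, integrate \eqref{H} between such points on either side of $[t,t+1]$. This gives $\int_t^{t+1}s|\dot f|\,dt\le Ce^{-2t}$ for $t\ge0$. Summing, we get $1-\cos f\le C/r^2$.

Finally let $I(t)=8\int_{-\infty}^t(\dot a^2+\ka a^2s^2\dot f^2)\,dt$. For $r\le1$ we have $H\ge I-Cr^2$, hence $I\le C$. We also have $r|\dot f|\le C$ there, so
\[
\dot I=2K-r^2\dot f^2\ge2I+4(1-a^2)^2-Cr^2-Cr|\dot f|.
\]
Therefore $\int_{-\infty}^t[2I+4(1-a^2)^2]\,dt\le I(t)+Ce^t$ for $t\le0$. Taking $t=0$ and using the monotonicity of $I$ gives $I(t)\le C/|t|$. By the Schwarz inequality, $\int_{-\infty}^t|\dot a|(1-a^2)\,dt\le C/|t|$. So $a$ cannot fall to $\frac12$ before a fixed radius.
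\end{proof}

\subsection{The limit $\ka\to\infty$}

Take any sequence of arcs with $\ka\to\infty$ and $z\to\bar z\in(0,\infty]$. We suppress the index of the sequence. By \eqref{H}, \eqref{conv}, Lemma~\ref{L1} and Helly's theorem, along a subsequence $|a|\to\bar a$ and $f\to\bar f$ locally uniformly on $(0,\infty)$, and $H\to\bar H$ pointwise. The \emph{wall} is the open interval
\[
J=\{0<r<\bar z:\ 0<\bar f(r)<\pi\}.
\]

\begin{lemma}\label{L2}
{\rm(a)} We have $\bar a\sin\bar f=0$. On $J$,
\begin{equation}\label{wall}
(r^2\bar f')'=\la r^2\sin\bar f,\qquad \bar f'<0,\qquad \bar H+2=\tfrac12r^4\bar f'^2,
\end{equation}
and $f'\to\bar f'$, $p\to-r^2\bar f'$ locally uniformly. Moreover $V/\ka\to(r\bar f'\sin\bar f)^2$ locally uniformly on $(0,\bar z)$, the limit being zero off $J$.

{\rm(b)} If $\bar a(r_*)=0$, then $\bar H$ is continuous at $r_*$, and $H(r)\to\bar H(r_*)$ whenever $r\to r_*$ along the sequence.

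{\rm(c)} If $r_*<\bar z$, $\bar a(r_*)=0$ and $\bar H(r_*)\ge1$, then $\bar f$ is not constant on any interval $[r_*,r_*+\eta]$.
\end{lemma}

\begin{proof}
(a) The first claim holds because $\int\ka a^4s^4$ is locally bounded. Let $\zeta$ be a cut-off function supported in $J$. Integrating \eqref{sq} against $\zeta^4$ gives
\[
\int D\zeta^4\le C\int a^2\zeta^2\le C\Big(\int a^4\zeta^4\Big)^{1/2}\le C\ka^{-1/2}\Big(\int D\zeta^4\Big)^{1/2},
\]
with constants depending on $\zeta$ and $\bar f$. So $D$ and $a^2$ are $O(1/\ka)$ in $L^1_{\rm loc}(J)$. It follows that $\ka a^2f'^2$, $\ka a^4$ and $\ka a^2|f'|$ tend to zero in $L^1_{\rm loc}(J)$. The weak form of \eqref{eqf} then gives the equation in \eqref{wall}. A zero of $\bar f'$ in $J$ would be a strict minimum of $\bar f$, contrary to monotonicity.

By \eqref{H}, $H$ converges locally uniformly on $J$. By the definition of $H$, $\frac12r^4f'^2-H-2\to0$ in $L^1_{\rm loc}(J)$. As $f'\le0$, this yields $r^2f'\to-(2\bar H+4)^{1/2}$ in $L^2_{\rm loc}(J)$, and hence the last relation in \eqref{wall}.

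On compact subsets of $J$ we have $a,a'\to0$ uniformly by \eqref{conv}, so $M\dot f^2\ge c$. Therefore
\[
V\ge\frac{c\ka}{1+\ka a^2}+c\ka a^2\ge c\sqrt\ka .
\]
The maximum principle for \eqref{eqa} gives $a=O(\exp(-c\ka^{1/4}))$ on smaller compact sets. The definition of $H$ now shows that $f'$ and $p$ converge locally uniformly on $J$, and so does $V/\ka$. Elsewhere use the local bound $V/\ka\le Cs^2$.

(b) On $|r-r_*|\le\eta$ we have $|(a^2)'|\le C\eta+o(1)$. By \eqref{sq}, the integral of $D$ over this interval is $O(\eta)+o(1)$. By \eqref{H}, so is the oscillation of $H$.

(c) Suppose that $\bar f$ is constant on $(r_*,r_1)$, with $r_1\le\bar z$ maximal. There $as\to0$ and $\dot f\to0$ in $L^2_{\rm loc}$. So $\bar H$ is nondecreasing, and $\bar H\ge1$. Now \eqref{sq} implies
\[
r^2(a^2)''\ge\tfrac12K-\tfrac14r^2\dot f^2-2a^2(1-a^2)\ge\tfrac12H+(1-a^2)(1-3a^2)-\tfrac14r^2\dot f^2 .
\]
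Since $(1-a^2)(1-3a^2)\ge-\frac13$, we obtain $r^2(\bar a^2)''\ge\frac16$. Thus $\bar a^2$ is strictly convex and increasing on $(r_*,r_1)$. If $r_1=\infty$, this contradicts $\bar a\le1$. Otherwise $r_1$ equals $\bar z$ or is an endpoint of $J$, and it contradicts $\bar a(r_1)=0$.
\end{proof}

\subsection{The region of large $r$}

Let $Q=4\dot a^2-2(1-a^2)^2$. By \eqref{eqa},
\begin{equation}\label{Q}
\dot Q=8\dot a^2+8a\dot aV\ge4\dot a^2-4a^2V^2 .
\end{equation}

\begin{lemma}\label{L3}
Let $\ka$ be large. Let a regular solution satisfy $|a|<2$, $f\ge0$, $f'\le0$ on $(0,\rho)$, where $\ka<\rho\le\infty$. Suppose that $f(R)\le\pi/2$ and $p(R)\le\ka^2$ for some $R\le\sqrt\ka$. Let $B$ be the value of $|a|+|\dot a|$ at $r=\ka$, and let $\nu$ be the number of zeros of $a$ in $[\ka,\rho)$.

{\rm(a)} If $\rho=\infty$ or $|a(\rho)|=2$, then $\nu\ge\frac{\sqrt3}\pi\log(1/B)-C$.

{\rm(b)} If $\rho=\infty$, the solution is a soliton, $f$ decays exponentially, $(a,\dot a)\to(\pm1,0)$ and $H\to0$. Moreover $\nu\le\frac{\sqrt3}\pi\max\{0,\log(1/B)\}+C$.

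{\rm(c)} If $|a|>\frac12$ and $Q>-\frac1{16}$ at some $r_1\in[\ka,\rho)$, then $a$ has at most one zero in $(r_1,\rho)$.
\end{lemma}

\begin{proof}
For $r\ge\sqrt\ka$ we have $M\le33r^2$ and $p'\le-\la r^2s$. Hence
\[
(pf)'\le-\la r^2sf-\frac{p^2}{33r^2}\le-c\,pf .
\]
Integrating $p'\le-\la r^2s$ over $[r-1,r]$ gives $f(r)\le Cp(r-1)$, so $f(r)^2\le C(pf)(r-1)$. Also $s|\dot f|\le pf/r$. For large $\ka$ it follows that $f+V\le e^{-cr}$ on $[\ka,\rho)$.

Put $\frac{\sqrt3}2a=X\sin\vartheta$ and $\dot a-\frac12a=X\cos\vartheta$, so that $X$ is comparable to $|a|+|\dot a|$. Equation \eqref{eqa} becomes
\[
\dot X/X=\tfrac12+O(X^2+V),\qquad \dot\vartheta=\tfrac{\sqrt3}2+O(X^2+V).
\]
Fix a small $X_0>0$. If $X<X_0$ at $r=\ka$, then $X$ grows exponentially in $t$ until it reaches $X_0$, so $\int X^2dt=O(1)$ on this stretch. The stretch has $t$-length $2\log(1/B)+O(1)$ and contains $\frac{\sqrt3}\pi\log(1/B)+O(1)$ zeros. This proves (a).

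Let $\rho=\infty$. Then $|a|\le1$ and $Q\le C$. When $X\ge X_0$ we have $Q+2\ge c$, and by \eqref{Q} a bound of this form persists afterwards. So $|\dot a|$ is bounded below whenever $|a|$ is small, and each further zero contributes a fixed amount to $\int\dot a^2dt$. By \eqref{Q} this integral is at most $C$, which gives the bound on $\nu$.

Since $\ddot a$ is bounded, $\dot a\to0$. As $Q$ converges, $a$ has a limit, which must be $0$ or $\pm1$. The limit $0$ is excluded because a small $X$ grows. The decreasing function $p$ tends to $0$, as otherwise $f\ge c/r$. Hence $H\to0$. Finally $\int Mf'^2dr=\int p|f'|\,dr<\infty$, so the energy is finite. This proves (b).

In (c), \eqref{Q} keeps $Q>-\frac18$. So $|\dot a|\ge\frac12$ whenever $|a|\le\frac12$, and $\int4\dot a^2dt\ge1$ by the time the next zero is reached. From then on $Q>0$, and $\dot a$ cannot vanish.
\end{proof}

The argument for (b) also applies to the pure Yang--Mills equation
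\begin{equation}\label{YM}
\ddot a-\dot a=(a^2-1)a .
\end{equation}
It shows that a nonconstant solution with $|a|\le1$ for all large $r$ lies on the stable manifold of one of the saddles $(\pm1,0)$. Up to sign and a rescaling of $r$, it is therefore the Wu--Yang solution $\beta$. This solution has infinitely many zeros $\xi_0>\xi_1>\cdots$, accumulating only at $r=0$ \cite{WY,BFM,W}. Along $\beta$ the function $Q$ increases strictly from $-2$ to $0$. We denote its value at $\xi_k$ by $h_k$.

\section{Existence results}\label{res}

We first recall the numerical findings of Ref.~\cite{BBPT}. A nodeless branch $\sf A$ is present for all $\ka$. Two one-node branches $\sf C$ and $\sf C'$ appear together at a critical coupling, about $2.3$ for $\la=1$. The energies of $\sf A$ and $\sf C$ approach each other as $\ka\to\infty$. The following theorems establish this pattern at large $\ka$ and extend it to every node number.

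\begin{theorem}\label{T1}
Let $\la>0$ and $0<\vep<1$. For all sufficiently large $\ka$ the following hold.

{\rm(a)} There is a nodeless soliton $S_0^+$. For every integer $n$ with $1\le n\le(2\sqrt3/\pi-\vep)\sqrt\ka$ there are two distinct solitons $S_n^+$ and $S_n^-$ with exactly $n$ nodes.

{\rm(b)} No soliton has more than $(2\sqrt3/\pi+\vep)\sqrt\ka$ nodes.

{\rm(c)} Every soliton has $a(\infty)=\pm1$, exponentially decaying $f$, and energy below a constant that depends only on $\la$.
\end{theorem}

\begin{theorem}\label{T2}
The solitons in Theorem~\ref{T1}{\rm(a)} can be chosen so that, for each fixed $n\ge0$, the energies $E(S_n^+)$ and $E(S_{n+1}^-)$ converge to the same limit as $\ka\to\infty$. The limit is given by \eqref{Elim} below, with $k=n$.
\end{theorem}

\subsection{Upper bounds on the node number and the energy}

We begin with parts (b) and (c) of Theorem~\ref{T1}. Take any sequence of solitons with $\ka\to\infty$, and pass to a subsequence as in Lemma~\ref{L2}. Fix a large $R$ and a small $\eta>0$. By Lemma~\ref{L1}, $a(r_0)\ge\frac12$, $f(R)\le\pi/2$ and $p(R)=O(\ka)$. So Lemma~\ref{L3}(b) applies.

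Since $\int|\bar f'|\sin\bar f\,dr\le2$, there is a smooth function $w>r|\bar f'|\sin\bar f$ on $[r_0,R]$ with $\int w\,dt<2+\eta$. By Lemma~\ref{L2}(a) we may take $\omega=\sqrt\ka\,w$ in \eqref{grow} on this interval. On $[R,\ka]$, Lemma~\ref{L1} gives $V\le C(1+\ka/r^2)$, so we may take $\omega=C(1+\sqrt\ka/r)$. Together these give
\[
\log(1/B)\le\big(2+\eta+C/R+o(1)\big)\sqrt\ka .
\]
By \eqref{crit} there are only $O(\log\ka)$ zeros in $(0,\ka)$. Since $\eta$ and $R$ are arbitrary, Lemma~\ref{L3}(b) proves Theorem~\ref{T1}(b). It also gives the behaviour at infinity stated in (c).

For the energy, \eqref{H} gives
\[
(H/r)'=\cE_4-\cE_2+\la r^3sf' .
\]
By Lemma~\ref{L1}, $H(1)\le C$ and $\int_0^1\cE_2\,dr\le C$. Integration over $(0,1)$ therefore gives $\int_0^1\cE_4\,dr\le C$. On $(1,\infty)$ the same bound follows from $\cE_4\le(4D+2)/r^2$. Integration over $(0,\infty)$ gives Derrick's identity $\int\cE_4=\int(\cE_2+3\cE_0)$. Thus
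\begin{equation}\label{Der}
E=\int_0^\infty(2\cE_2+4\cE_0)\,dr\le2\int_0^\infty\cE_4\,dr\le C ,
\end{equation}
which completes the proof of (c).

\subsection{The shooting rectangle}

Let $\ph=\pi-f$. In the variables $r$, $(1-a)/r^2$, $-a'/r$, $\ph/r$, $\ph'$, the field equations form a smooth autonomous system in $t$. It has the equilibria $(0,b,2b,d,d)$, with eigenvalues $1,0,0,-3,-3$. Their one-dimensional unstable manifolds are regular solutions with
\[
a=1-br^2+o(r^2),\qquad \ph=d\,r+o(r),
\]
and depend continuously on $(b,d)$.

For $b,d>0$, let $(0,\rho)$ be the maximal interval on which $|a|<2$, $f>0$ and $f'<0$. Let $N$ be the number of zeros of $a$ in it. On bounded parts of this interval $\dot H\le2K\le2H+{\rm const}$, so the solution extends past $\rho$ if $\rho<\infty$. Each zero in $(0,\rho)$ is the end of an arc.

\paragraph{The interior profile.}
A solution $\al=1-b_1r^2+\cdots$ of \eqref{YM} with $b_1>0$ has $Q$ positive and increasing. So $\dot\al<-(1-\al^2)/\sqrt2$, and $\al$ decreases to a first zero. We choose $b_1$ so that this zero is at $r=1$. The value of $Q$ there is
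\[
H_0=8\int_{-\infty}^0\dot\al^2dt\ge4\sqrt2\int_0^1(1-\al^2)\,d\al=\frac{8\sqrt2}3>3 .
\]
We replace the parameter $b$ by $\ell=\sqrt{b_1/b}$, and write $\al_\ell(r)=\al(r/\ell)$.

\paragraph{The wall profile.}
Put $p_0=\sqrt{2H_0+4}$, and define $g=g_\ell$ by
\begin{equation}\label{g}
(r^2g')'=\la r^2\sin g,\qquad g(\ell)=\pi,\qquad \ell^2g'(\ell)=-p_0 .
\end{equation}
Let $(\ell,r_\ell)$ be the maximal interval on which $g>0$ and $g'<0$, and let $m(\ell)$ be the limit of $g$ at $r_\ell$. On this interval $P=-r^2g'$ decreases from $p_0$. Hence $m(\ell)\ge\pi-p_0/\ell$, which tends to $\pi$ as $\ell\to\infty$.

The function $m$ is continuous. Indeed, if $m(\ell)>0$ then $r_\ell$ is finite and is a nondegenerate minimum of $g$. If $m(\ell)=0$, nearby profiles also descend below any given positive level.

For small $\ell$ we have $P=p_0+O(\ell^3)$ on $[\ell,2\ell]$. So we can fix $\ell_-$, depending only on $\la$, such that $g_{\ell_-}$ reaches zero at a finite radius with
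\begin{equation}\label{left}
\tfrac12P^2-2>1 .
\end{equation}
Now fix a small $\de\in(0,\pi/2)$, and let $\ell_+$ be the least $\ell>\ell_-$ with $m(\ell)=\de/2$. For every $\ell\in[\ell_-,\ell_+]$, the profile $g_\ell$ passes the level $\de$ before $r_\ell$. We shoot from the rectangle
\[
\cR=\{(\ell,d):\ \ell_-\le\ell\le\ell_+,\ \ \Lambda\ka^{-1/2}\le d\le\ka^{-3/10}\}.
\]
Its bottom and top edges are those of least and greatest $d$.

\begin{lemma}\label{L4}
There are constants $\Lambda$ and $\eta_0>0$ such that the following hold as $\ka\to\infty$, uniformly on $\cR$.

{\rm(a)} For each $\eta>0$, on $(0,\ell-\eta]$ we have $a-\al_\ell\to0$ in $C^1$, $f\to\pi$ and $H-Q\to0$.

{\rm(b)} We have $f'<0$ on $(0,\ell+\eta_0]$ for as long as $f\ge\pi/2$ and $|a|\le2$.

{\rm(c)} On the top edge, $p(\ell/2)\to\infty$.

{\rm(d)} On the bottom edge, $a$ has a first zero $z<\rho$, with $z-\ell\to0$, $f(z)\to\pi$ and $\dot a(z)\to\dot\al(1)<0$.
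\end{lemma}

\begin{proof}
Put $v=\dot\ph/\ph$, $\sigma=\sin\ph/\ph$ and $\mu=8\ka a^2s^2/M\in[0,1)$. Then $v\to1$ at the origin, and \eqref{eqf} becomes
\[
\dot v=v-v^2+(1-\mu)\big[(2a^2\cos\ph-\la r^2)\sigma-2v\big]
+\mu\big[(a^2\sigma-v^2/\sigma)\cos\ph-2v\dot a/a\big].
\]
Consider the maximal initial subinterval of $(0,\ell-\eta]$ on which $0<\ph<1$, $v>0$ and $|a-\al_\ell|+|\dot a-\dot\al_\ell|<c_1r^2$. Here $c_1$ is so small that $c\le a<1$ and $\dot a<0$ there. Constants may depend on $\eta$ and $\de$, but until part (d) they do not depend on $\Lambda$.

Where $v\ge1$ we have $\dot v\le-2v\dot a/a$. Hence $v\le a^{-2}$, and so $\ph\le Cd\,r$. Where $v\le1$ we then have $\dot v\ge-Cr^2$. Hence $v\ge1-Cr^2$, and so $\ph\ge cd\,r$. It follows that
\[
V\le C(d^2+\ka d^4)r^4=o(1)\,r^4 .
\]
The difference $u=a-\al_\ell$ is $o(r^2)$ at the origin. It solves $r^2u''-2u=j$ with $j=O(r^2)u+aV$, so
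\[
u(r)=\frac13\int_0^r\Big(\frac{r^2}{x^3}-\frac1r\Big)j(x)\,dx .
\]
Gronwall's inequality gives $|u|+|\dot u|=o(1)\,r^4$. Thus only the condition $v>0$ could fail before $\ell-\eta$.

While $0<\ph\le\pi/2$, equation \eqref{eqf} gives
\begin{equation}\label{ric}
p'\ge s\big(8\ka a^4s^2r^{-2}\cos\ph-\la r^2\big),\qquad
(p/\ph)'\ge-\la r^2-(p/\ph)^2/r^2 .
\end{equation}
Choose $\eta_0<\ell_-/2$ so small that the second inequality does not allow $p/\ph$ to fall from $1$ to $0$ within $[\ell-\eta_0,\ell+\eta_0]$. With $\eta=\eta_0$, the first inequality reads $p'\ge s(c\ka d^2-C)$, and $\ka d^2\ge\Lambda^2$. For large $\Lambda$ it follows that $p\ge c\ka d^3r^2$ on $(0,\ell-\eta_0]$, and that $p/\ph\ge1$ at $\ell-\eta_0$. This proves (b), and with it (a) for every $\eta$. It also proves (c), since $\ka d^3=\ka^{1/10}$ on the top edge.

For (d), put $q=p/s$ and $y=\ka a^2s^2$. On the bottom edge both are bounded at $\ell/2$. As long as $a>0$, $a'<0$, $\ph\le\pi/2$ and $r\le\ell+\eta_0$, equation \eqref{eqf} gives
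\[
q'\le2+8y/r^2,\qquad y'\le q/4,\qquad 0<\ph'\le q\ph/r^2 .
\]
So $q$ stays bounded, $\ph$ and $\ph'$ are $O(\ka^{-1/2})$, and $V=O(1/\ka)$. Hence $a$ stays $C^1$-close to $\al_\ell$ until it vanishes.
\end{proof}

\subsection{Passage through the wall}

In the next two lemmas we take arbitrary sequences of points of $\cR$ with $\ka\to\infty$, and pass to subsequences as in Lemma~\ref{L2}. The limit of the first parameter is again called $\ell$. Conclusions valid for all such sequences hold uniformly for large $\ka$.

\begin{lemma}\label{L5}
For a sequence of arcs issuing from $\cR$, we have $\bar z\ge\ell$, $\bar f=\pi$ on $(0,\ell]$, $J=(\ell,\min(\bar z,r_\ell))$, and $\bar f=g_\ell$ on $J$. If $m(\ell)>0$ or $\ell=\ell_-$, then $\bar z\le r_\ell<\infty$. If $z$ is the second zero of $a$, then $\bar z>r_\ell$ or $\bar z=\infty$. Moreover, for large $\ka$:

{\rm(a)} On every arc issuing from $\cR$, the points of $(0,z]$ with $f\ge\de$ lie in a fixed bounded interval, and $f'<0$ at each of them.

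{\rm(b)} We have $N=0$ on the top edge, and $N\le1$ on all of $\partial\cR$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{L4}(a) and \ref{L2}(b), $\bar z\ge\ell$, $\bar a(\ell)=0$, $\bar f(\ell)=\pi$ and $\bar H(\ell)=H_0$. If $\bar z>\ell$, Lemma~\ref{L2}(c) shows that $J$ begins at $\ell$. Then \eqref{wall} identifies $\bar f$ with $g_\ell$ on $J$. If $m(\ell)>0$ we cannot have $\bar z>r_\ell$, since $\bar f'\ne0$ in $J$. For $\ell=\ell_-$ this is excluded by \eqref{left} and Lemma~\ref{L2}(c).

Suppose that $z$ is the second zero and that $\bar z\le r_\ell$ is finite. By \eqref{crit}, the point where $|a|$ is largest between the two zeros tends to a point of $(\ell,\bar z)=J$, and $V\le1$ there. This contradicts Lemma~\ref{L2}(a).

(a) Boundedness holds because $g_\ell$ passes the level $\de$. Suppose that $f'=0$ and $f\ge\de$ at points tending to $r_*$. Lemma~\ref{L4}(b) excludes $r_*\le\ell$. If $r_*>\ell$, then $\bar a$ vanishes near $r_*$, also when $r_*=\bar z$. So $a,\dot a\to0$ at these points, and $H\le Q\to-2$ there. But $\bar H(r_*)=\frac12r_*^4g_\ell'(r_*)^2-2>-2$, contradicting Lemma~\ref{L2}(b).

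(b) On the top edge, Lemma~\ref{L4}(c) and \eqref{ric} give $p\to\infty$ on any bounded stretch beyond $\ell/2$ with $f\ge\pi/2$. Suppose that $a$ has a zero $z<\rho$. If $\bar z=\ell$, then $f(z)\to\pi$, while $p(z)=z^2|f'(z)|$ is bounded by Lemma~\ref{L1}. If $\bar z>\ell$, then $p$ is bounded at a point of $J$ with $g_\ell>\pi/2$. Both cases are impossible.

On the edges $\ell=\ell_\pm$, the first part of the lemma excludes a second zero. On the bottom edge a second zero would have $\bar z\ge2\ell$, so $\bar a$ would vanish just to the right of $\ell$. But \eqref{conv} and the nonzero limiting slope in Lemma~\ref{L4}(d) make $\bar a$ positive there.
\end{proof}

We now divide $\cR$ according to the fate of $f$:
\begin{align*}
O&=\{\rho<\infty,\ |a(\rho)|<2,\ f(\rho)=0\},\\
T&=\{\rho<\infty,\ |a(\rho)|<2,\ f'(\rho)=0<f''(\rho)\},\qquad G=\cR\setminus(O\cup T).
\end{align*}
By uniqueness, $f$ and $f'$ cannot vanish together. So the overshooting set $O$ and the turning set $T$ are disjoint and open in $\cR$, and $G$ is compact. By \eqref{eqf}, $f''>0$ wherever $f'=0$ and $0<f\le\pi/2$. Hence
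\begin{equation}\label{G}
\hbox{a point of $G$ with $\rho<\infty$ and $f(\rho)\le\pi/2$ has $|a(\rho)|=2$.}
\end{equation}
The next lemma is the tunnelling estimate.

\begin{lemma}\label{L6}
Suppose that along a sequence in $\cR$ the first zero $z<\rho$ satisfies $f(z)\le\de$ and has a finite limit $\bar z\le r_\ell$. Then, for large $\ka$,
\begin{equation}\label{small}
|a|+|\dot a|\le e^{-(2-C_1\de)\sqrt\ka}\qquad\hbox{on }[z,\min(\rho,\ka)].
\end{equation}
If the points lie in $G$, then $N\ge(2\sqrt3/\pi-C_1\de)\sqrt\ka$. Here $C_1$ depends only on $\la$, and $\de$ is taken so small that $C_1\de<1$.
\end{lemma}

\begin{proof}
We have $J=(\ell,\bar z)$. By \eqref{crit} and Lemma~\ref{L2}(a), the last critical point of $a$ before $z$, if there is one, has no limit point in $(\ell,\bar z]$. So for small $\eta>0$, $a$ is positive and decreasing on $[\ell+\eta,z)$.

Across a subinterval of length $h$ on which $a''\ge\ka\gamma^2a$, the function $a$ therefore drops by a factor of at least $\cosh(\sqrt\ka\,\gamma h)$. By Lemma~\ref{L2}(a), $a''/(\ka a)\to(g_\ell'\sin g_\ell)^2$ uniformly on $[\ell+\eta,\bar z-\eta]$. Also
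\[
\int_\ell^{\bar z}|g_\ell'|\sin g_\ell\,dr\ge1+\cos\de>2-\de .
\]
Take $\eta$ small and use a fine partition of $[\ell+\eta,\bar z-\eta]$. We obtain $a(\bar z-\eta)=o(e^{-(2-\de)\sqrt\ka})$. On $[\bar z-\eta,z]$ we have $a''\ge-Ca(\bar z-\eta)$, so $|a'(z)|\le Ca(\bar z-\eta)/\eta$. Hence $|\dot a(z)|\le e^{-(2-\de)\sqrt\ka}$.

At $z$ we have $\frac12p^2=H+2-4\dot a^2$. By Lemma~\ref{L2},
\begin{equation}\label{data}
p(z)\to-\bar z^2g_\ell'(\bar z)\le p_0 .
\end{equation}
On $[z,\rho)$ we have $p>0$ and $p'\le-\la r^2s$. So $|\dot f|\le(p_0+1)/r$ and $\frac13\la s\,(r^3-z^3)\le p_0+1$. In particular $rs$ is bounded. As long as $\ka a^2\le1$, we may therefore apply \eqref{grow} with
\[
\omega=C_2+(p_0+1)\,\de\sqrt\ka/r ,
\]
where $C_2$ does not depend on $\ka$. Up to $r=\ka$, the logarithm of $|a|+|\dot a|$ then grows by at most $(p_0+1)\de\sqrt\ka/z+O(\log\ka)$. This keeps $\ka a^2\le1$, and proves \eqref{small} with $C_1=2+(p_0+1)/\ell_-$.

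For a point of $G$, \eqref{G} and \eqref{small} show that $\rho>\ka$, and that $\rho=\infty$ or $|a(\rho)|=2$. Lemma~\ref{L3}(a), with $R=z$, gives the bound on $N$.
\end{proof}

\subsection{Two solitons for each node number}

We now prove Theorem~\ref{T1}(a). Choose $\de$ with $C_1\de<\vep$, fix a large $\ka$, and let $0\le n\le(2\sqrt3/\pi-\vep)\sqrt\ka$. The set $W_n=\{N\ge n+1\}$ is open in $\cR$.

\paragraph{Step 1. A point $x\in G\cap\overline{W_n}$ outside $W_n$ is a soliton with exactly $n$ nodes.}
Approach $x$ by points of $W_n$ whose $(n+1)$-st zeros tend to some $z\in(0,\infty]$. By Lemma~\ref{L1} and continuous dependence, the solution at $x$ is an arc on $(0,z)$. Zeros cannot merge and $x\notin W_n$, so $\rho\le z$.

If $\rho$ were finite, then $|a(\rho)|\le1$, and $f(\rho)<\de$ by Lemma~\ref{L5}(a). This contradicts \eqref{G}. So $\rho=\infty$. By Lemmas~\ref{L5}(a) and \ref{L1}, at a fixed radius $R$ we have $f<\de$ and $p=O(\ka)$. By Lemma~\ref{L3}(b), $x$ is a soliton.

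Choose $r_1>\ka$ beyond its last node, with $|a(r_1)|>\frac12$ and $Q(r_1)>-\frac1{16}$. Solutions near $x$ have $N(x)$ zeros in $(0,r_1]$. By Lemma~\ref{L3}(c) they have at most one more. Some of them lie in $W_n$, so $N(x)\ge n$. Hence $N(x)=n$.

\paragraph{Step 2. A separating set.}
Write $z_1$ for the first zero of $a$, and put
\[
Y=\{N\ge1,\ f(z_1)>\de\},\qquad Z=\{N\ge1,\ f(z_1)=\de\}.
\]
The set $Y$ is open. By Lemma~\ref{L5}(a), a limit of points of $Y\cup Z$ has a finite first zero, with $f\ge\de$ and $f'<0$ up to it. So $Z$ and $Y\cup Z$ are closed.

The bottom edge lies in $Y$ by Lemma~\ref{L4}(d). The top edge misses $Y\cup Z$ by Lemma~\ref{L5}(b). Hence $Z$ meets both side edges.

By Lemma~\ref{L5}, every sequence in $Z$ has a subsequence to which Lemma~\ref{L6} applies. Therefore
\begin{equation}\label{ZG}
Z\cap G\subset W_n .
\end{equation}
Along such a sequence, \eqref{small} makes \eqref{eqf} an exponentially small perturbation of the equation in \eqref{g} on bounded parts of $[z_1,\rho]$. By \eqref{data}, the data at $z_1$ converge to those of $g_\ell$. Now $g_{\ell_-}$ crosses zero transversally, and $g_{\ell_+}$ has a nondegenerate minimum at height $\de/2$. So
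\begin{equation}\label{sides}
Z\cap\{\ell=\ell_-\}\subset O,\qquad Z\cap\{\ell=\ell_+\}\subset T .
\end{equation}

\paragraph{Step 3. A map of degree one.}
Define continuous functions on $\cR$ by
\[
\theta(x)={\rm dist}(x,\cR\setminus T)-{\rm dist}(x,\cR\setminus O),\qquad
\tau(x)=\begin{cases}-{\rm dist}(x,Z),&x\in Y,\\ \phantom{-}{\rm dist}(x,Z),&x\notin Y.\end{cases}
\]
Their zero sets are $G$ and $Z$. Let $(\ell_c,d_c)$ be the centre of $\cR$. By \eqref{sides}, the linear homotopy from $(\theta,\tau)$ to $(\ell-\ell_c,\tau)$ has no zero on $\partial\cR$. Nor has the linear homotopy from there to $(\ell-\ell_c,d-d_c)$, because $\tau<0$ on the bottom edge and $\tau>0$ on the top edge. So $(\theta,\tau)$ has Brouwer degree one. Any continuous map with the same boundary values must vanish somewhere in $\cR$.

\paragraph{Step 4. A soliton on each side of $Z$.}
Consider the compact sets $\cR^-=Y\cup Z$ and $\cR^+=\cR\setminus Y$. Fix one of the two signs, taking the plus sign if $n=0$, and put
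\[
\Sigma=G\cap\cR^\pm\cap W_n,\qquad \Sigma'=(G\cap\cR^\pm)\setminus W_n .
\]

The set $\Sigma$ misses $\partial\cR$. For $n\ge1$ this is Lemma~\ref{L5}(b). For $n=0$, a point of $\Sigma\cap\partial\cR$ could only lie on a side edge, with $f(z_1)\le\de$. Lemmas~\ref{L5} and \ref{L6} would then give $N\ge2$ for large $\ka$, which is impossible on $\partial\cR$.

Suppose that $\cR^\pm$ contains no soliton with exactly $n$ nodes. By Step 1, $\Sigma$ is then compact. So there is a continuous $\chi\ge0$ equal to $1$ on $\Sigma$ and to $0$ on the compact set $\Sigma'\cup\partial\cR$. Take $L>\max|\tau|$ and consider the map
\[
(\theta,\ \tau\mp L\chi).
\]
Its first component vanishes only on $G$. Its second component is nonzero on $\Sigma$ by the choice of $L$, and on $\Sigma'$ by \eqref{ZG}. It is also nonzero outside $\cR^\pm$, where $\mp\tau>0$. So the map has no zero, although it agrees with $(\theta,\tau)$ on $\partial\cR$. This contradicts Step 3.

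Hence $\cR^\pm$ contains a soliton $S_n^\pm$ with exactly $n$ nodes. A soliton in $\cR$ has $f'<0$ everywhere, by Lemma~\ref{L5}(a) and \eqref{eqf}, so it lies in $G$. Since $\cR^+\cap\cR^-=Z$, \eqref{ZG} shows that $S_n^+\ne S_n^-$. The threshold on $\ka$ did not depend on $n$. This completes the proof of Theorem~\ref{T1}.\qed

\subsection{Pairing of the energies}

To prove Theorem~\ref{T2}, fix $n$ and take a sequence of the solitons $S_n^\pm$ with $\ka\to\infty$. By Lemma~\ref{L5}, along a subsequence $m(\ell)=0$, and $\bar f$ equals $\pi$ before $\ell$, $g_\ell$ on $(\ell,r_\ell)$, and $0$ beyond. We must identify $\ell$.

Let $g_\ell(R)=\pi/4$. For $r\ge R$ the function $p$ is positive, decreasing and uniformly bounded. So \eqref{eqf} gives
\begin{equation}\label{tail}
f\le C/r^3,\qquad |\dot f|\le C/r,\qquad \ka\int_R^\infty a^4s^3r^{-2}\,dr\le C .
\end{equation}

\paragraph{The exterior limit.}
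Let $r_1=e^{t_1}\ge R$ be radii, possibly depending on $\ka$, at which $f\to0$ and $H\to h>-2$. Using \eqref{tail}, together with $M\dot f^2=rp|\dot f|$ and $r\le Cf^{-1/3}$, we find
\[
\int_{t_1}^\infty\big(M\dot f^2+r^4s|\dot f|+r^2s^2+\ka a^4s^4\big)\,dt\le Cf(r_1)^{2/3}\to0 .
\]
Hence $a^2V$, $H-Q$ and $\dot H-8\dot a^2$ tend to zero in $L^1(t_1,\infty)$. A subsequence of the translates $|a|(t_1+\cdot)$ converges locally uniformly. The limit cannot vanish on an interval of positive times, since there $Q\to-2$ by \eqref{conv}, whereas $H\ge h-o(1)$.

For any $\eta>0$, the last bound in \eqref{tail} therefore gives $\ka f^3\le C_\eta r_1$ at $t_1+\eta$. With the other two bounds, this shows that $\int_{t_1+\eta}^\infty V\,dt$ is bounded. By the Schwarz inequality, $\int_{t_1+\eta}^\infty|a|V\,dt\to0$. So a subsequence of $a(t_1+\cdot)$ converges in $C^1_{\rm loc}(0,\infty)$ to a solution of \eqref{YM} with $|a|\le1$ and initial value $Q=h$. If this solution is not constant, it is a rescaled $\pm\beta$.

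In that case no zero of the translates escapes to infinity. Indeed, once $(a,\dot a)$ is close to $(\pm1,0)$, a further zero would raise $Q$ permanently above a positive constant. This follows from the equality in \eqref{Q}, as in the proof of Lemma~\ref{L3}(c). But $Q\to0$ at infinity for a soliton.

\paragraph{Matching.}
Suppose that $r_\ell=\infty$. By \eqref{tail}, the monotone function $r^2g_\ell'$ tends to $0$, so $\bar H\to-2$ at infinity. Since each soliton has $H(\infty)=0$, we can choose $r_1\to\infty$ with $H(r_1)=h_{n+1}$. The exterior limit then has $n+1$ zeros, which is impossible.

So $r_\ell<\infty$ and $g_\ell'(r_\ell)\ne0$, and we may take $r_1=r_\ell$. As $\bar a(r_\ell)=0$, the exterior limit is $\pm\beta(\xi_kr/r_\ell)$ for some $k\ge0$, and
\begin{equation}\label{match}
g_\ell(r_\ell)=0,\qquad \tfrac12r_\ell^4\,g_\ell'(r_\ell)^2=2+h_k .
\end{equation}
Exactly $k$ nodes have limits beyond $r_\ell$. By Lemma~\ref{L5}, at most one node has a limit in $[\ell,r_\ell]$. By Lemma~\ref{L6}, such a node has $f>\de$. Therefore $k=n$ for $S_n^+$, and $k=n-1$ for $S_n^-$.

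Condition \eqref{match} determines $\ell$ uniquely. To see this, use $\psi=\pi-g$ as the independent variable in \eqref{g}:
\[
\frac{d}{d\psi}\frac1r=-\frac1P,\qquad \frac{dP^2}{d\psi}=-2\la r^4\sin\psi .
\]
By comparison, increasing $\ell$ strictly increases $r$ and strictly decreases $P$ at every $\psi\in(0,\pi]$. So \eqref{match} has only one solution $\ell=\ell_k$.

Finally, $r^2|f'|\le C$ everywhere, by Lemma~\ref{L1} and \eqref{tail}. The derivative $f'$ converges uniformly on compact subsets of $J$, and these carry all but an arbitrarily small part of the variation of $f$. With \eqref{tail} and $\bar a\sin\bar f=0$, we can thus pass to the limit in \eqref{Der}:
\begin{equation}\label{Elim}
E\to\frac83\la\ell^3+\int_\ell^{r_\ell}r^2\big[g_\ell'^2+4\la(1-\cos g_\ell)\big]dr,\qquad \ell=\ell_k .
\end{equation}
The limit depends only on $k$ and not on the subsequence. Since $k=n$ for both $S_n^+$ and $S_{n+1}^-$, Theorem~\ref{T2} follows.\qed

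\section{Summary}\label{sum}

We have shown that for any positive pion mass the $SO(3)$ gauged Skyrme model has at least $(4\sqrt3/\pi-o(1))\sqrt\ka$ spherically symmetric solitons of unit baryon number at large $\ka$. Every node number eventually occurs, so both values $a(\infty)=\pm1$ are taken by arbitrarily many solitons. The largest node number follows the law \eqref{law}, whose coefficient does not depend on the pion mass.

The three lowest members $S_0^+$, $S_1^-$ and $S_1^+$ reproduce the node numbers of the branches $\sf A$, $\sf C$ and $\sf C'$ of Ref.~\cite{BBPT}. The degeneracy of $\sf A$ and $\sf C$ seen there corresponds to the case $n=0$ of Theorem~\ref{T2}. It occurs because a node hidden in the wall costs no energy in the limit. The boundedness of the mass observed in Ref.~\cite{BHZ} holds for the whole tower.

Our results concern large $\ka$, and we have not estimated the couplings at which the individual pairs appear. The upper bounds apply to solitons with monotone $f$. We have not proved that there are exactly two solitons for each $n$, or that they form smooth branches in $\ka$, and we have not examined their stability.

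\end{document}
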